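\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Ch}{\hat{\mathcal C}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the Platonic monopoles and the real theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $SU(2)$ BPS monopoles, of any charge $k$, whose spectral
curve has the form $\eta^k+a_r(\zeta)\eta^{k-r}=0$ with $r\ge3$. Neither
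spatial symmetry nor smoothness is assumed. Up to rotation there are four:
the tetrahedral, cubic, octahedral and dodecahedral monopoles. This extends
the theorem of Braden and Enolski on the curves
$\eta^3+\chi(\zeta^6+b\zeta^3-1)=0$. The proof uses a concavity property of
Nahm data to bound the degree with which the spectral curve covers an
elliptic curve. We also prove the conjecture of Braden and Enolski on the
number of real intersections with the theta divisor, as one case of a count
for smooth charge three curves with cyclic symmetry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $SU(2)$ BPS monopole is a finite energy solution on $\RR^3$ of the
Bogomolny equation $\ast F_A=D_A\Phi$ with $|\Phi|\to1$ at infinity. It
carries an integer charge $k$ and can be encoded in two other ways. Nahm's
transform replaces it by three $k\times k$ matrices obeying an ordinary
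differential equation. Hitchin's twistor construction \cite{Hit82,Hit83}
replaces it by an algebraic curve $\Ch\subset T\PP^1$, the spectral curve.
Three constraints decide which curves occur. The first is a reality
condition. The second asks that a line bundle $L^2$ be trivial on $\Ch$, and
was turned into equations for periods in \cite{ES,HMR}. The third asks that a
real line segment in the Jacobian avoid the theta divisor, and it is the
least understood.

Braden and Enolski studied these constraints for the charge three curves
\begin{equation}\label{BEcurve}
\eta^3+\chi(\zeta^6+b\zeta^3-1)=0,\qquad \chi,b\in\RR .
\end{equation}
In \cite{BE06} they solved the second constraint, attaching a curve to each
pair of coprime integers $(m,n)$ with $(m+n)(2n-m)>0$. In \cite{BE09} they
showed that the third constraint leaves only the tetrahedral monopole. Their
argument uses the rotational symmetry of \eqref{BEcurve} to reduce the theta
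function to elliptic functions. We shall remove both this symmetry and the
restriction on the charge.

\begin{theorem}\label{mainthm}
Let $3\le r\le k$. Up to rotation, the only curves
\begin{equation}\label{binomial}
\eta^k+a_r(\zeta)\,\eta^{k-r}=0,
\end{equation}
smooth or not, that are spectral curves of monopoles are those of the
tetrahedral, cubic, octahedral and dodecahedral monopoles. These have
$(k,r)=(3,3)$, $(4,4)$, $(5,4)$ and $(7,6)$ respectively.
\end{theorem}

In particular the tetrahedral monopole is the only one with a curve
$\eta^3+a_3(\zeta)=0$, where $a_3$ is an arbitrary sextic. The hypothesis
$r\ge3$ is needed, since every centred charge two monopole has a curve
$\eta^2+a_2(\zeta)=0$. The existence of the four monopoles is due to Hitchin,
Manton and Murray \cite{HMM} and to Houghton and Sutcliffe \cite{HS}. Their
curves are
\begin{equation}\label{platonic}
\begin{aligned}
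&\eta^3+c_3\,\zeta(\zeta^4-1)=0,
&&\eta^4+c_4\,(\zeta^8+14\zeta^4+1)=0,\\
&\eta^5+c_5\,\eta\,(\zeta^8+14\zeta^4+1)=0,\quad
&&\eta^7+c_7\,\eta\,\zeta(\zeta^{10}+11\zeta^5-1)=0,
\end{aligned}
\end{equation}
for certain nonzero constants $c_k$. Those papers impose Platonic symmetry
from the start, and under that assumption \cite{HMM} also excludes
$(k,r)=(6,6)$. More recently Braden and Disney-Hogg \cite{BDH} have listed the
automorphism groups of charge three curves and studied the cases with an
elliptic quotient. To our knowledge the third constraint has not previously
been decided even for the general curve $\eta^3+a_3(\zeta)=0$.

Braden and Enolski also conjectured, on numerical evidence, that for the
curve attached to $(m,n)$ the segment meets the theta divisor in $2(|n|-1)$
points \cite[\S5]{BE09}. (They express these points as zeros of three
elliptic functions.) We prove this, and we obtain the count for the whole
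cyclically symmetric family
\begin{equation}\label{cyclic}
\eta^3+\alpha\eta\zeta^2+\beta\zeta^6+\gamma\zeta^3-\beta=0,\qquad
\alpha,\beta,\gamma\in\RR ,
\end{equation}
which was studied in \cite{HMM,BDE}.

\begin{theorem}\label{countthm}
Let $\Ch$ be a smooth curve \eqref{cyclic}, and suppose that $2$ is the least
positive $\lambda$ for which $L^\lambda$ is trivial on $\Ch$. Let
$\mathcal V$ be the covolume in $\RR^2$ of the lattice of real period vectors
of $(dx/y,\,x\,dx/y)$ on the curve $y^2=(x^3+\alpha x+\gamma)^2+4\beta^2$.
Then
\[
N=\frac{6}{\mathcal V}\int_{-\infty}^{\infty}
\frac{dx}{\sqrt{(x^3+\alpha x+\gamma)^2+4\beta^2}}
\]
is a positive integer, and the segment $L^\lambda(1)$, $0<\lambda<2$, meets
the theta divisor in exactly $2(N-1)$ points, each with multiplicity one.
Thus the third constraint holds if and only if $N=1$. For the curve
\eqref{BEcurve} attached to $(m,n)$ we have $N=|n|$.
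\end{theorem}

The paper is arranged as follows. Section 2 recalls Hitchin's constraints and
his formula relating Nahm data to the theta function, and proves the one
inequality that we need. In section 3 we show that a spectral curve invariant
under a rotation of the fibres of $T\PP^1$ covers an elliptic curve, and the
inequality bounds the degree from above. Section 4 bounds the degree from
below by ramification and proves Theorem \ref{mainthm}. Section 5, which does
not depend on sections 3 and 4, proves Theorem \ref{countthm}. Section 6
describes what remains open. Two technical proofs are placed in appendices.

\section{The Spectral Curve and its Nahm Data}

\subsection{Hitchin Data}
Let $(\zeta,\eta)$ be the usual coordinates on $T\PP^1$, and let
$U_0=\{\zeta\ne\infty\}$ and $U_1=\{\zeta\ne0\}$. For $\lambda\in\CC$ the
sections of the line bundle $L^\lambda$ are pairs of holomorphic functions
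$f_0$, $f_1$ on these sets with $f_0=e^{-\lambda\eta/\zeta}f_1$. We write
$L^\lambda(j)$ for its product with the pullback of $\OO(j)$. We consider
curves $\Ch$ given by
\begin{equation}\label{spec}
P(\zeta,\eta)=\eta^k+a_1(\zeta)\eta^{k-1}+\dots+a_k(\zeta)=0,\qquad
a_j\in H^0(\PP^1,\OO(2j)),
\end{equation}
always with $k\ge2$. The direct image of $\OO_{\Ch}$ on $\PP^1$ is
$\bigoplus_{j=0}^{k-1}\OO(-2j)$. Hence holomorphic functions on $\Ch$ are
constant, and $L^\lambda(k-2)$ has Euler characteristic zero.

By \cite{Hit82,Hit83} a monopole is determined up to gauge equivalence by its
spectral curve, and the spectral curves of charge $k$ are the curves
\eqref{spec} without multiple components that satisfy:
\begin{description}
\item[H1] $\Ch$ is invariant under
$(\zeta,\eta)\mapsto(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$;
\item[H2] $L^2$ is trivial on $\Ch$ and $L(k-1)$ is real;
\item[H3] $H^0(\Ch,L^\lambda(k-2))=0$ for $0<\lambda<2$.
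\end{description}

Locally in $\lambda$, the cohomology of $L^\lambda(k-2)$ is the kernel and
cokernel of a square matrix of holomorphic functions. The determinants of
these matrices define an entire function $\vartheta(\lambda)$, up to a nowhere
vanishing factor. It vanishes exactly when $H^0(\Ch,L^\lambda(k-2))\ne0$. For
a smooth curve we may take $\vartheta$ to be Riemann's theta function
restricted to the line $\lambda\mapsto L^\lambda(k-2)$.

\subsection{Nahm Data}
When $\vartheta(\lambda)\ne0$ the direct image of $L^\lambda(k-1)$ on $\PP^1$
is trivial. Multiplication by $\eta$ is then a matrix
$A_0+A_1\zeta+A_2\zeta^2$, defined up to conjugation, and we put
\begin{equation}\label{defQ}
Q(\lambda)=-\tfrac23\tr\left(A_0A_2-\tfrac14A_1^2\right).
\end{equation}
Hitchin \cite{Hit98} proved that $Q+(\log\vartheta)''$ is independent of
$\lambda$ when $\Ch$ is smooth and $\vartheta$ is Riemann's theta function.
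Bielawski \cite[\S6]{Bie} recalls this formula and extends it to nodal
unions of sections. We need only the polar parts, but for arbitrary curves.
The following is deduced from Hitchin's formula in Appendix A.

\begin{proposition}\label{poles}
Let $\Ch$ be any curve \eqref{spec} with $\vartheta\not\equiv0$. Then $Q$ is
meromorphic on $\CC$, and its principal part at $\lambda_0$ is
$\nu/(\lambda-\lambda_0)^2$, where $\nu$ is the order of $\vartheta$ at
$\lambda_0$.
\end{proposition}

Now let $\Ch$ be the curve of a monopole. By \cite{Hit83}, for
$\lambda=s\in(0,2)$ there are bases in which, up to a common sign,
$A_0=T_1+iT_2$, $A_1=-2iT_3$ and $A_2=T_1-iT_2$. Here the $T_j(s)$ are
skew-hermitian and obey Nahm's equations, $T_1'=[T_2,T_3]$ and its cyclic
permutations. They have simple poles at $s=0$ and $s=2$, whose residues
define irreducible representations of $\mathfrak{su}(2)$. Thus
$Q=-\frac23\sum_j\tr T_j^2$, and the value $-(k^2-1)/4$ of the Casimir
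operator gives
\begin{equation}\label{ends}
\lim_{s\to0}s^2Q(s)=\lim_{s\to2}(2-s)^2Q(s)=\mu,\qquad
\mu:=\frac{k(k^2-1)}6 .
\end{equation}

\begin{lemma}\label{concave}
For every monopole, $Q$ is positive and $Q^{-1/2}$ is concave on $(0,2)$.
Consequently
\[
Q(s)\ge\frac{\mu}{\min(s,2-s)^2},\qquad 0<s<2 .
\]
\end{lemma}

\begin{proof}
Give $\mathfrak u(k)$ the inner product $\langle X,Y\rangle=-\frac23\tr XY$,
so that $Q=\sum|T_j|^2$. If $Q$ vanished at a point then the $T_j$ would
vanish identically, so $Q>0$. Since $\langle X,[Y,Z]\rangle$ is alternating,
Nahm's equations give
\[
Q'=2\sum_j\langle T_j,T_j'\rangle=6\langle T_1,[T_2,T_3]\rangle,\qquad
Q''=6\sum_j|T_j'|^2 .
\]
By the Cauchy--Schwarz inequality $(Q')^2\le4Q\sum|T_j'|^2=\frac23QQ''$.
Therefore
\[
(Q^{-1/2})''=-\tfrac12Q^{-5/2}\left(QQ''-\tfrac32(Q')^2\right)\le0 .
\]
A concave function lies below its tangents at the endpoints, and by
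\eqref{ends} these are $s/\sqrt\mu$ and $(2-s)/\sqrt\mu$.
\end{proof}

\noindent{\bf Remark:} The formulae for $Q'$ and $Q''$ are standard. They
reflect the description of Nahm's equations as a gradient flow, for which see
\cite{Kro}.

\section{The elliptic covering}

Throughout this section $\Ch$ is the spectral curve of a monopole of charge
$k\ge2$ and is invariant under
\[
\mathrm R:(\zeta,\eta)\mapsto(\zeta,\omega\eta),\qquad
\omega=e^{2\pi i/r},\quad r\ge3 .
\]
This map is not induced by a motion of $\RR^3$. Its use is that
$\mathrm R^*L^\lambda=L^{\omega\lambda}$, so that the real period supplied by
\textbf{H2} produces a second, complex, period. The link between such doubly
periodic flows and coverings of elliptic curves is familiar from the theory
of elliptic solitons \cite{Kri,TV}. Let
\[
\Gamma=\{\lambda\in\CC: L^\lambda\text{ is trivial on }\Ch\}.
\]

\begin{lemma}\label{lattice}
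The group $\Gamma$ is a lattice, $\omega\Gamma=\Gamma$, and
$r\in\{3,4,6\}$. If $\wp$ is the Weierstrass function of $\Gamma$ and
$\lambda_1,\dots,\lambda_d$ are the zeros of $\vartheta$ modulo $\Gamma$,
repeated according to multiplicity, then
\begin{equation}\label{Qwp}
Q(\lambda)=\sum_{j=1}^d\wp(\lambda-\lambda_j).
\end{equation}
Exactly $\mu$ of the $\lambda_j$ lie in $\Gamma$, and none of the others is
congruent to a real number.
\end{lemma}

\begin{proof}
As $\OO(k-2)$ has a section, $\vartheta$ vanishes on $\Gamma$. By \textbf{H3}
it does not vanish identically, so $\Gamma$ is discrete. It contains $2$ and
is stable under $\omega$, so it is a lattice, and a lattice admits no rotation
of order $r\ge3$ unless $r\in\{3,4,6\}$.

The function $Q$ is $\Gamma$-periodic. Pulling back by $\mathrm R$ shows that
the matrix polynomial at $\lambda$ is conjugate to $\omega$ times the one at
$\omega\lambda$, so $Q(\omega\lambda)=\omega^{-2}Q(\lambda)$. By Proposition
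\ref{poles} the two sides of \eqref{Qwp} differ by a constant $c$, and the
$\lambda_j$ are permuted by $\omega$. Since
$\wp(\omega\lambda)=\omega^{-2}\wp(\lambda)$ we get $c=\omega^{-2}c$, and so
$c=0$. The multiplicity at $0$ is $\mu$ by \eqref{ends}. Finally, the real
zeros of $\vartheta$ are the even integers, by \textbf{H3} and periodicity.
\end{proof}

Let $\mathcal A$ denote the area of $E=\CC/\Gamma$.

\begin{proposition}\label{upper}
We have $\mu\le d\le\mu\mathcal A/\pi$ and $\Gamma=2\ZZ[\omega]$. Thus
$\mathcal A=2\sqrt3$ for $r=3,6$ and $\mathcal A=4$ for $r=4$.
\end{proposition}

\begin{proof}
Let $Z$ be the Weierstrass zeta function, so that $Z'=-\wp$, and let
$q(\ell)=Z(\lambda+\ell)-Z(\lambda)$ for $\ell\in\Gamma$. This is additive in
$\ell$ and satisfies $q(\omega\ell)=\bar\omega\,q(\ell)$, so it is a multiple
of $\bar\ell$. Legendre's relation then gives
$q(\ell)=\pi\bar\ell/\mathcal A$. For $\lambda_j\notin\Gamma$ we therefore
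have $\int_0^2\wp(s-\lambda_j)\,ds=-2\pi/\mathcal A$, while
\[
\int_\epsilon^{2-\epsilon}\wp(s)\,ds=2Z(\epsilon)-q(2)
=\frac2\epsilon-\frac{2\pi}{\mathcal A}+o(1).
\]
Integrating \eqref{Qwp} and comparing with Lemma \ref{concave}, we find
\[
\frac{2\mu}\epsilon-\frac{2\pi d}{\mathcal A}+o(1)
=\int_\epsilon^{2-\epsilon}Q(s)\,ds\ \ge\ \frac{2\mu}\epsilon-2\mu .
\]
Hence $d\le\mu\mathcal A/\pi$. As $d\ge\mu$, this forces $\mathcal A\ge\pi$.
The sublattice $2\ZZ[\omega]\subset\Gamma$ has covolume at most $4<2\pi$, so
its index is one.
\end{proof}

The integer $d$ also has a geometric meaning.

\begin{proposition}\label{cover}
There is a holomorphic map $z:\Ch\to E$ with $z\circ\mathrm R=\omega^{-1}z$
whose degree, summed over the components of $\Ch$, is $d$.
\end{proposition}

\begin{proof}
For $\ell\in\Gamma$ let $f^\ell=(f_0^\ell,f_1^\ell)$ be a nowhere vanishing
section of $L^\ell$ on $\Ch$. It is unique up to a constant factor. Up to such
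factors, then, $f^{\ell+\ell'}=f^\ell f^{\ell'}$ and
$\mathrm R^*f^\ell=f^{\omega\ell}$. Take a positively oriented basis
$\ell_1,\ell_2$ of $\Gamma$ and set
\begin{equation}\label{defz}
z=\frac1{2\pi i}\left(\ell_2\log f_a^{\ell_1}-\ell_1\log f_a^{\ell_2}\right)
\mod\Gamma\qquad\text{on }\Ch\cap U_a,\quad a=0,1 .
\end{equation}
This does not depend on the branches of the logarithms. The two expressions
agree on the overlap, because the terms in $\eta/\zeta$ cancel. So $z$ is
holomorphic on $\Ch$, including at any singular points.

The expression \eqref{defz} is alternating and bilinear in $\ell_1,\ell_2$.
Up to an additive constant it is therefore unchanged if we use the basis
$\omega\ell_1,\omega\ell_2$, which gives
$z\circ\mathrm R=\omega^{-1}z+\text{const}$. A translation of $z$ removes the
constant.

A local lift of $z$ to $\CC$ amounts to a choice of branches in \eqref{defz}.
It thus determines a nowhere vanishing local section
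$\exp\bigl((\lambda/\ell_1)\log f_a^{\ell_1}\bigr)$ of $L^\lambda$. Adding
$\ell_1$ to the lift leaves this section unchanged, and adding $\ell_2$
multiplies it by $e^{2\pi i\lambda/\ell_1}$. Hence
$L^\lambda\cong z^*\mathcal P_\lambda$, where $\mathcal P_\lambda$ is the flat
line bundle on $E$ defined by these multipliers. The map
$\lambda\mapsto\mathcal P_\lambda$ is an isomorphism $\CC/\Gamma\to\Pic^0E$.

Let $V=Rz_*\OO(k-2)$, a complex on $E$ of rank $\deg z$. The cohomology of
$L^\lambda(k-2)$ is that of $V\otimes\mathcal P_\lambda$. So $\vartheta$
represents the canonical section of the inverse of the determinant of
cohomology of $V\otimes\mathcal P$, a line bundle on $\Pic^0E$, where
$\mathcal P$ is the normalized Poincar\'e bundle. By the
Grothendieck--Riemann--Roch theorem this line bundle has degree
\[
-\int_{E\times\Pic^0E}\operatorname{ch}(V)\,e^{c_1(\mathcal P)}
=-\tfrac12\,c_1(\mathcal P)^2\operatorname{rank}V=\deg z ,
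\]
since $c_1(\mathcal P)^2=-2$ and $c_1(\mathcal P)$ has degree zero on the
fibres of both projections. Thus $\vartheta$ has $\deg z$ zeros modulo
$\Gamma$.
\end{proof}

\section{The Platonic curves}

We now suppose that $\Ch$ is a spectral curve of the form \eqref{binomial}.
It is invariant under $\mathrm R$, so section 3 applies. It has no multiple
component, so $a_r\not\equiv0$ and $k$ is $r$ or $r+1$. Let $\mathcal S$ be
the curve $\eta^r+a_r(\zeta)=0$. Then $\Ch=\mathcal S$ if $k=r$, and $\Ch$ is
the union of $\mathcal S$ with the line $\eta=0$ if $k=r+1$. The map $z$ is
constant on that line, which is rational. In both cases, therefore,
$z:\mathcal S\to E$ has degree $d$.

\begin{lemma}\label{local}
The form $a_r$ has $2r$ distinct roots on $\PP^1$, so that $\mathcal S$ is
smooth. The map $z:\mathcal S\to E$ has local degree $r-1$ at the $2r$ points
where $\eta=0$ and is unramified elsewhere.
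\end{lemma}

\begin{proof}
Away from the roots of $a_r$, the projection $\mathcal S\to\PP^1$ is an
unramified covering with group generated by $\mathrm R$. The form $\eta\,dz$
is invariant under $\mathrm R$, so there it equals $h(\zeta)\,d\zeta$. As
$\eta$ and $d\zeta$ transform in the same way up to sign, $h$ is a function on
the complement of the roots in $\PP^1$.

Let $\zeta_0$ be a root, which we may assume finite. The local ring of
$\mathcal S$ at $(\zeta_0,0)$ is
$\bigoplus_{j=0}^{r-1}\eta^j\,\CC\{\zeta-\zeta_0\}$. A local lift of $z$,
minus its value at this point, is an eigenfunction of $\mathrm R$ with
eigenvalue $\omega^{-1}$. It therefore equals $\eta^{r-1}g(\zeta)$ with $g$
holomorphic. Using $\eta^r=-a_r$ we obtain
\[
h=-a_r\,g'-\frac{r-1}{r}\,a_r'\,g .
\]
So $h$ is holomorphic on $\PP^1$, and hence constant. It is not zero, because
$d\ge\mu>0$. Evaluating at $\zeta_0$ gives
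$a_r'(\zeta_0)\,g(\zeta_0)\ne0$. Thus the root is simple, $\eta$ is a local
parameter, and the local degree is $r-1$. Elsewhere $dz=h\,d\zeta/\eta$ does
not vanish.
\end{proof}

Call the $2r$ points of $\mathcal S$ with $\eta=0$ its \emph{vertices}. They
are fixed by $\mathrm R$, so $z$ sends them to fixed points of $\omega$ on
$E$. There are $|1-\omega|^2$ such fixed points, that is $3$, $2$ or $1$ for
$r=3$, $4$ or $6$.

\begin{proposition}\label{degrees}
The triple $(k,r,d)$ is $(3,3,4)$, $(4,4,12)$, $(5,4,24)$ or $(7,6,60)$. Any
fibre of $z:\mathcal S\to E$ that contains a vertex consists of vertices. If
$k=r$ the vertices fill the fibres over all the fixed points of $\omega$, and
if $k=r+1$ they fill a single fibre.
\end{proposition}

\begin{proof}
If $k=r$, counting the preimages of the fixed points gives
$|1-\omega|^2\,d\ge2r(r-1)$. If $k=r+1$, the vertices lie on the line
$\eta=0$ and so in one fibre, which gives $d\ge2r(r-1)$. We compare these
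bounds with Proposition \ref{upper}.
\[
\begin{array}{l|cccccc}
(k,r)&(3,3)&(4,3)&(4,4)&(5,4)&(6,6)&(7,6)\\ \hline
\mu&4&10&10&20&35&56\\
\text{lower bound for }d&4&12&12&24&60&60\\
\lfloor\mu\mathcal A/\pi\rfloor&4&11&12&25&38&61
\end{array}
\]
The cases $(4,3)$ and $(6,6)$ are impossible, and in the cases $(3,3)$ and
$(4,4)$ the lower bound is attained. In the remaining two cases, any further
points in the fibre of the vertices would form free orbits of $\mathrm R$.
They would raise $d$ by at least $r$, which the upper bound forbids. So the
lower bound is attained here too, and the statements about fibres follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Dividing by $\mathrm R$ and $\omega$, we obtain from $z$ a rational function
of degree $d$,
\[
\bar z:\PP^1=\mathcal S/\langle\mathrm R\rangle\longrightarrow
E/\langle\omega\rangle\cong\PP^1 .
\]
The map $E\to E/\langle\omega\rangle$ has three branch values. Their orders
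are $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$ for $r=3$, $4$ or $6$, and those of
order $r$ are the images of the fixed points of $\omega$. By Lemma
\ref{local}, $\bar z$ has local degree $r-1$ at the roots of $a_r$. At any
other point its local degree is the order of the image point, which is $1$
away from the three branch values.

By Proposition \ref{degrees}, $\bar z$ is therefore branched over three points
only, with constant local degree over each. In the four cases these local
degrees are
\[
(2,2,2),\qquad(3,3,2),\qquad(3,4,2),\qquad(5,3,2).
\]
Since $\PP^1$ is simply connected, $\bar z$ is the universal covering of the
orbifold with these orders. Up to M\"obius transformations it is then the
quotient map of the rotation group $V_4$, $A_4$, $S_4$ or $A_5$ respectively
\cite{Klein}. The roots of $a_r$ are the points of local degree $r-1$. They
thus form the image, under a M\"obius transformation $g$, of the vertices of a
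regular octahedron, cube, cube or icosahedron respectively.

We claim that $g$ is a rotation. Let M\"obius transformations act on the unit
ball as hyperbolic isometries, and let $G$ be the finite group of those that
preserve the roots. It has a fixed point. It contains the conjugate by $g$ of
the rotation group of the polyhedron, so its only fixed point is $g(0)$. By
\textbf{H1} the roots are invariant under the antipodal map, which therefore
normalizes $G$ and fixes $g(0)$. Hence $g(0)=0$, as claimed.

After a rotation, then, $a_r=t^ra_r^0$ for some $t\in\CC^*$, where $a_r^0$ is
the coefficient in the curve $\Ch^0$ of \eqref{platonic} with the same
$(k,r)$. The map $\eta\mapsto t\eta$ takes $\Ch^0$ to $\Ch$ and pulls
$L^\lambda$ back to $L^{t\lambda}$. So the lattice of $\Ch^0$ is $t\Gamma$.
Both lattices are $2\ZZ[\omega]$ by Proposition \ref{upper}, whence $t$ is a
unit of $\ZZ[\omega]$. For $r=4,6$ this gives $t^r=1$ and $\Ch=\Ch^0$. For
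$r=3$ it gives $t^3=\pm1$, and the two signs are exchanged by the rotation
$(\zeta,\eta)\mapsto(i\zeta,i\eta)$.
\end{proof}

\noindent{\bf Remark:} The metric $|dz|$ makes $\PP^1$ into a convex polyhedron
with $2r$ equal cone angles, tiled by equilateral triangles or by squares.
These are the tilings studied by Thurston \cite{Thu}. In his language,
\textbf{H3} leaves room only for the smallest ones.

\section{The real theta divisor}

\subsection{The quotient curve}
Let $\Ch$ be a smooth curve \eqref{cyclic}, so that $\beta\ne0$. Put
$\rho=e^{2\pi i/3}$ and $p(x)=x^3+\alpha x+\gamma$. The rotation
$(\zeta,\eta)\mapsto(\rho\zeta,\rho\eta)$ acts freely on $\Ch$, and the
quotient is the genus two curve
\[
\mathcal C:\ y^2=p(x)^2+4\beta^2,\qquad x=\eta/\zeta,\quad
y=\beta(\zeta^3+\zeta^{-3}).
\]
The passage to $\mathcal C$ is taken from \cite{BE09,Bra,BDE}, and we recall
it in the form that we need.

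Write $\pi:\Ch\to\mathcal C$ for the covering, and $\infty_\pm$ for the points
of $\mathcal C$ where $y/x^3=\pm1$. The function $\zeta^3=(y-p(x))/2\beta$ has
divisor $3(\infty_+-\infty_-)$. Hence $\delta=\OO(\infty_+-\infty_-)$ has
order three and generates the kernel of $\pi^*$, and
$\pi_*\OO=\OO\oplus\delta\oplus\delta^{-1}$. Moreover
$\OO(1)=\pi^*\OO(\infty_-)$ and $L^\lambda=\pi^*M^\lambda$, where $M^\lambda$
has transition function $e^{-\lambda x}$ between
$\mathcal C\setminus\{\infty_-\}$ and $\mathcal C\setminus\{\infty_+\}$.
Therefore
\begin{equation}\label{split}
\pi_*L^\lambda(1)=\bigoplus_{j=-1}^{1}M^\lambda(\infty_-)\otimes\delta^j .
\end{equation}
So $\vartheta$ is a product of three genus two theta functions, which is the
Fay--Accola factorization \cite{Fay} used in \cite{BE09}.

Let $\Lambda\subset\CC^2$ be the period lattice of
$\boldsymbol v=(dx/y,\,x\,dx/y)$, and let
$u(X)=\int_{\infty_-}^X\boldsymbol v$ be the Abel map. It embeds $\mathcal C$
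in $\CC^2/\Lambda$ as a theta divisor. The image of $M^\lambda$ in
$\CC^2/\Lambda$ is
$\pm\lambda\Res_{\infty_+}(x\boldsymbol v)=\pm(0,\lambda)$, with a fixed sign
that will not matter. The arc on which $x$ is real and $y>0$ runs from
$\infty_-$ to $\infty_+$. So the image of $\delta$ is represented by the real
vector
\[
\be=(e_1,e_2)=\int_{-\infty}^\infty\frac{(1,x)\,dx}{\sqrt{p(x)^2+4\beta^2}},
\qquad e_1>0 .
\]
Complex conjugation preserves $\Lambda$, so $\Lambda\cap\RR^2$ is a lattice in
$\RR^2$. It has index three in
\[
\Lambda'=(\Lambda\cap\RR^2)+\ZZ\be .
\]

\subsection{A convex curve}
Consider the plane arc traced by
$\int_{-\infty}^x(1,\xi)\,d\xi/\sqrt{p(\xi)^2+4\beta^2}$ as $x$ runs through
$\RR$. It joins $0$ to $\be$, its first coordinate increases, and its slope is
$x$. It is thus the graph of a strictly convex function on $[0,e_1]$. Together
with its reflection in the point $\be/2$ it forms a closed convex curve
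$\mathcal D$. Each vertical line with first coordinate in $(0,e_1)$ meets
$\mathcal D$ in exactly two points.

The real points of $\mathcal C$ are $\infty_\pm$ and the points with $x$ real.
The hyperelliptic involution sends $u$ to $\be-u$. Hence $\mathcal D$ is a
lift to $\RR^2$ of the Abel image of the real points, and it is in bijection
with them.

\begin{lemma}\label{realzeros}
Let $\lambda$ be real. Then $L^\lambda$ is trivial on $\Ch$ if and only if
$(0,\lambda)\in\Lambda'$, and $\vartheta(\lambda)=0$ if and only if
$(0,\lambda)\in\mathcal D+\Lambda'$.
\end{lemma}

\begin{proof}
The first statement holds because $\delta$ generates the kernel of $\pi^*$.
By \eqref{split}, $\vartheta(\lambda)=0$ exactly when
$\pm(0,\lambda)+j\be\equiv u(X)$ modulo $\Lambda$ for some $j$ and some
$X\in\mathcal C$. The left side is real, so $u(\bar X)\equiv u(X)$ and
$X=\bar X$. Thus the condition is $\pm(0,\lambda)\in\mathcal D+\Lambda'$. The
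sign is immaterial because $-\mathcal D=\mathcal D-\be$.
\end{proof}

\begin{lemma}\label{inject}
If $X\ne X'$ are points of $\mathcal C$ with
$u(X)-u(X')\in\Lambda+\ZZ\be$, then $\{X,X'\}=\{\infty_+,\infty_-\}$. In
particular $0$ and $\be$ are the only two distinct points of $\mathcal D$
that are congruent modulo $\Lambda'$.
\end{lemma}

\begin{proof}
The Abel map is injective. So, after exchanging the points if necessary, we
have $X+\infty_-\sim X'+\infty_+$. Suppose that $X\ne\infty_+$. Then
$X+\infty_-$ is not a canonical divisor, so it is the only effective divisor
in its class. This is absurd, as it does not contain $\infty_+$. Hence
$X=\infty_+$, and then $X'=\infty_-$.
\end{proof}

\begin{proposition}\label{count}
Suppose that $(0,2)$ is a primitive vector of $\Lambda'$, and let $N$ be the
index in $\Lambda'$ of the sublattice spanned by $\be$ and $(0,2)$. Then
$\vartheta$ has exactly $2(N-1)$ zeros in $(0,2)$, and they are simple.
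\end{proposition}

\begin{proof}
Complete $(0,2)$ to a basis of $\Lambda'$ by a vector with first coordinate
$h>0$. Then $e_1=Nh$. A point of the plane is congruent modulo $\Lambda'$ to
some $(0,\lambda)$ exactly when its first coordinate lies in $h\ZZ$, and
$\lambda$ is then unique modulo $2$. On $\mathcal D$ there are the following
such points: $0$ and $\be$, which give $\lambda\equiv0$, and two points over
each of $h,2h,\dots,(N-1)h$. By Lemma \ref{inject} these last $2(N-1)$ points
give distinct values of $\lambda$ in $(0,2)$. By Lemma \ref{realzeros} there
are no other zeros.

At such a zero the point $X$ differs from $\infty_\pm$, so by Lemma
\ref{inject} only one summand of \eqref{split} has a section. The direction
$(0,1)$ is tangent to $u(\mathcal C)$ only at the zeros of $dx/y$, which are
$\infty_\pm$. So the corresponding factor of $\vartheta$ has a simple zero.
\end{proof}

\subsection{The curves of Braden and Enolski}
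Now take $\alpha=0$, $\beta=\chi$ and $\gamma=b\chi$. The map
$\eta\mapsto-\eta$ reverses the signs of $\chi$ and $\lambda$, and the real
zeros of $\vartheta$ are symmetric about $0$. We may therefore assume that
$\chi>0$. Define $t\in(0,1)$, $\kappa>0$ and $F$ by
\[
1-2t=\frac b{\sqrt{b^2+4}},\qquad \kappa^3=\chi\sqrt{b^2+4},\qquad
F(t)={}_2F_1\left(\tfrac13,\tfrac23;1;t\right).
\]
In this notation, the curve attached in \cite{BE06,BE09} to the coprime pair
$(m,n)$ is the one with
\begin{equation}\label{ES}
(m+n)F(t)=(2n-m)F(1-t),\qquad \kappa=\frac{2\pi}{3\sqrt3}\,(m+n)F(t),
\end{equation}
the sign of $(m,n)$ being chosen so that $m+n>0$. Split the arc $y>0$ at
$x=0$, writing $\be=\bI+\bJ$ with $\bI=\int_0^\infty\boldsymbol v$ and
$\bJ=\int_{-\infty}^0\boldsymbol v$. The next lemma is proved in Appendix B.

\begin{lemma}\label{periods}
We have $\Lambda\cap\RR^2=3\ZZ\bI+3\ZZ\bJ$, and
\[
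\bI=\frac{2\pi}{3\sqrt3}\,F(t)\,(\kappa^{-2},\kappa^{-1}),\qquad
\bJ=\frac{2\pi}{3\sqrt3}\,F(1-t)\,(\kappa^{-2},-\kappa^{-1}).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{countthm}]
By Lemma \ref{realzeros}, the hypothesis on $L^\lambda$ says that $(0,2)$ is
a primitive vector of $\Lambda'$. This lattice has covolume $\mathcal V/3$,
and the sublattice spanned by $\be$ and $(0,2)$ has covolume $2e_1$. The index
in Proposition \ref{count} is thus $6e_1/\mathcal V$, and the general count
follows.

For the curves \eqref{BEcurve}, Lemma \ref{periods} shows that $\Lambda'$ has
the basis $\be$, $3\bJ$. Its primitive vectors are therefore
\[
(m+n)\,\be-n\,(3\bJ)=(m+n)\bI-(2n-m)\bJ
\]
with $m$ and $n$ coprime. By the same lemma, this vector equals $(0,2)$
exactly when \eqref{ES} holds. Together with $\be$ it spans a sublattice of
index $|n|$.
\end{proof}

\noindent{\bf Remark:} The equation $|n|=1$ leaves only $(m,n)=\pm(0,1)$ and
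$\pm(1,1)$. This gives a second proof of the theorem of \cite{BE09}.

\section{Discussion}

We have decided Hitchin's third constraint for two classes of curves, by
different means. For the curves \eqref{binomial} we used the positivity of
Nahm data, and never had to locate a zero of the theta function or to solve
the period equations. For the curves \eqref{cyclic} we used the fact that the
real theta divisor of the quotient is a convex curve. The count then depends
only on the position of the Ercolani--Sinha vector $(0,2)$ in a plane lattice.
In particular $N$ is constant along continuous families of the curves in
Theorem \ref{countthm}. This gives a direct reason for the persistence of
\textbf{H3} along the loci followed numerically in \cite{BDE}.

Two questions are left open. The first is whether the four Platonic monopoles
are the only ones of charge $k\ge2$ whose curves are invariant under
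$\eta\mapsto e^{2\pi i/r}\eta$ for some $r\ge3$. Theorem \ref{mainthm} shows
this for $k<2r$, and so for all $k\le5$, because such a curve then has the
form \eqref{binomial}. For any charge, section 3 shows that $r\in\{3,4,6\}$
and that the curve covers $\CC/2\ZZ[\omega]$ with degree between $\mu$ and
$\mu\mathcal A/\pi$. However, the lower bound coming from ramification grows
only linearly in $k$, and we cannot exclude further examples with $k\ge2r$.

The second question is to count the real intersections for a charge three
curve without cyclic symmetry. When the curve is $\eta^3+a_3(\zeta)=0$,
Theorem \ref{mainthm} tells us which curves are monopoles, but for the others
it does not give the number of intersections.

\appendix

\section{Proof of Proposition \ref{poles}}

Let the polynomial $P$ of \eqref{spec} vary, with arbitrary complex
coefficients. The curves form a flat family. Near a given point
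$(P_0,\lambda_0)$, the cohomology of $L^\lambda(k-2)$ is therefore computed by
a square matrix depending holomorphically on $(P,\lambda)$. Let
$\vartheta(P,\lambda)$ be its determinant. Where this is nonzero, the direct
images of $L^\lambda(k-1)$ form a holomorphic family of trivial bundles on
$\PP^1$. So $Q(P,\lambda)$ is holomorphic there, and the same is true of
\[
G(P,\lambda)=Q(P,\lambda)+\partial_\lambda^2\log\vartheta(P,\lambda).
\]

Suppose that $\vartheta(P_0,\cdot)\not\equiv0$. Choose a small closed disc
about $\lambda_0$ such that $\vartheta(P_0,\cdot)$ has no zero on its
boundary. Smooth curves are dense, so we may choose polynomials $P_j\to P_0$
that define smooth curves. For these, $\vartheta(P_j,\cdot)$ is Riemann's
theta function times a nowhere vanishing function. By Hitchin's formula,
$G(P_j,\cdot)$ then extends holomorphically over the whole disc.

Near the boundary circle $G(P_j,\cdot)$ converges uniformly to
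$G(P_0,\cdot)$. By the maximum principle it converges uniformly on the disc,
and the limit is a holomorphic extension of $G(P_0,\cdot)$. Hence $Q$ has the
same principal part at $\lambda_0$ as $-(\log\vartheta)''$, namely
$\nu/(\lambda-\lambda_0)^2$. \qed

\section{Proof of Lemma \ref{periods}}

The substitution $x=\kappa s^{1/3}$ gives $y^2=\kappa^6((1+s)^2-4ts)$, and
$x=-\kappa s^{1/3}$ gives the same with $1-t$ in place of $t$. For
$0<\sigma<1$, expanding in powers of $4ts/(1+s)^2$ and integrating term by
term yields
\begin{align*}
\int_0^\infty\frac{s^{\sigma-1}\,ds}{\sqrt{(1+s)^2-4ts}}
&=\sum_{j\ge0}\binom{2j}{j}
\frac{\Gamma(\sigma+j)\Gamma(1-\sigma+j)}{(2j)!}\,t^j\\
&=\frac{\pi}{\sin\pi\sigma}\,{}_2F_1(\sigma,1-\sigma;1;t),
\end{align*}
where $\Gamma$ now denotes Euler's function. Taking $\sigma=1/3$ and
$\sigma=2/3$ gives the formulae for $\bI$ and $\bJ$. These vectors are
linearly independent.

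To find $\Lambda$, draw in the $x$-plane the six rays on which $x^3$ is real.
The branch points satisfy $x^3=\chi(-b\pm2i)$, so each of the six sectors
between the rays contains exactly one of them. The preimage of each sector in
$\mathcal C$ is therefore a disc. Hence $H_1(\mathcal C,\ZZ)$ is generated by
the cycles of the graph formed by the preimages of the rays. This graph has
twelve edges and four vertices, namely $\infty_\pm$ and the points $0_\pm$
where $x=0$ and $\pm y>0$.

The automorphism $(x,y)\mapsto(\rho x,y)$ fixes the four vertices and
multiplies the two components of $\boldsymbol v$ by $\rho$ and $\bar\rho$. For
$c\in\ZZ[\rho]$ write $c\cdot(v_1,v_2)=(cv_1,\bar cv_2)$. The edges fall into
four triples, with the following endpoints and integrals ($j=0,1,2$):
\[
\begin{array}{c|c|c|c}
\infty_-\to0_+&0_+\to\infty_+&\infty_+\to0_-&0_-\to\infty_-\\ \hline
\rho^j\cdot\bJ&\rho^j\cdot\bI&-\rho^j\cdot\bJ&-\rho^j\cdot\bI
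\end{array}
\]
The cycles of the graph are generated by the differences of edges within a
triple, together with the closed curve formed by the four real edges. The last
has period zero. Thus
\[
\Lambda=\{c\cdot\bI+c'\cdot\bJ:\ c,c'\in(1-\rho)\ZZ[\rho]\}.
\]
The vector $c\cdot\bI+c'\cdot\bJ$ is real exactly when
$(\operatorname{Im}c)\bI+(\operatorname{Im}c')\bJ=0$, that is, when $c$ and
$c'$ are both real. Since $(1-\rho)\ZZ[\rho]\cap\RR=3\ZZ$, the lemma follows.
\qed

\end{document}
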